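\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Data-driven MPC beyond the linearization: a necessary and sufficient condition for exponential stabilization from finite data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
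\maketitle

\noindent\textbf{Abstract}: We determine which smooth control-affine systems can be exponentially stabilized by a sampled-data state feedback that is learned from finitely many noisy samples and uses small inputs near the equilibrium. They are exactly the systems that pass a second-order Hautus test, which involves two derivatives of the vector fields at one point. If the drift is known to vanish, they are exactly the systems that satisfy the Lie algebra rank condition. Whenever the condition holds, model predictive control with a surrogate from extended dynamic mode decomposition succeeds, semi-globally and under state and input constraints. It needs no invariant dictionary, terminal condition, stabilizable linearization or system-specific stage cost. The key is a bound on the model error that is proportional to iterated integrals of the input. Whenever the condition fails, no learning algorithm succeeds with any finite amount of data.

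\section{Introduction}

\noindent
Model predictive control (MPC; \cite{GP17}) generates a feedback by repeatedly solving a finite-horizon optimal control problem. In the absence of terminal conditions, stability follows from a long horizon and \emph{cost controllability}, i.e., a bound on the optimal value by a multiple of the state cost \cite{Grimm05,CGW20}. If the dynamics are unknown, the predictions come from a learned surrogate. A common choice is extended dynamic mode decomposition (EDMD; \cite{WKR15,Klus20}) in the Koopman framework, see the survey~\cite{Overview}.

Bold, Gr\"une, Schaller and Worthmann~\cite{BGSW} proved practical asymptotic stability of EDMD-based MPC for a Koopman-invariant dictionary. Their main tool is a \emph{proportional} bound $\eps(|x|+|u|)$ on the model error. Schimperna et al.~\cite{Schimperna} obtained asymptotic stability and dispensed with invariance, and further results on MPC under model error are given in \cite{KR25,Mold26,HS26}. With quadratic costs, these guarantees yield exponential decay with inputs of size $O(|x|)$. For smooth dynamics, this is possible only if the linearization is stabilizable. Wheeled robots and many underactuated mechanical systems are thus excluded.

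For such systems, quadratic costs may fail even if the model is exact~\cite{MW17}. The established remedy is a cost adapted to the sub-Riemannian geometry of the plant \cite{CGW20,Kren26}. Its stability analysis assumes an exact model, and the extension to surrogates meets a basic difficulty. To move a unicycle sideways by~$|x|$ takes inputs of size~$|x|^{1/2}$, so that an error $\eps|u|$ eventually exceeds the displacement. The adapted costs were combined with EDMD experimentally in~\cite{Rosen24}, with the conclusion that data cannot easily substitute for geometric insight. Outside of MPC, the closest work is that of Morin and Samson~\cite{MS99}, who built on~\cite{BR95}. For controllable driftless systems, they designed periodically updated open-loop controls that remain exponentially stabilizing under small errors in the vector fields. The idea of keeping the low-order iterated integrals of the input small comes from this line of work. Iterated integrals have also served as tracking objectives and as features for prediction \cite{Ohnishi,SZ24}. To our knowledge, it has remained open which nonlinear systems can be stabilized from finite data, and whether MPC can stabilize all of them.

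We answer both questions for exponential stabilization by sampled-data state feedback (Theorem~\ref{thm:main}). There are three contributions. First, we bound the model error by $\eps(|x|+\rho(u))$, where $\rho$ is an explicit functional of the input that does not depend on the plant and can be much smaller than~$\|u\|$. Second, we show that MPC with the cost $|x|^2+\rho(u)^2$, weighted near the state constraints, is exponentially stabilizing and nearly optimal if the plant passes a second-order Hautus test. For plants known to be driftless, the rank condition suffices, and the cost requires only an upper bound on the length of the brackets. Third, we prove that these conditions are necessary for \emph{every} learning algorithm. The same argument shows that, with unknown drift and zero-order hold on a fixed grid, a stabilizable linearization cannot be dispensed with.

Section~\ref{sec:edmd} describes the surrogate. Section~\ref{sec:problem} contains the MPC scheme, the error bound and the precise problem. Sufficiency and necessity are proved in Section~\ref{sec:main}. Examples and conclusions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusions}.

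\noindent\textbf{Notation}: We write $|\cdot|$ for the Euclidean and Frobenius norms, $e_i$ for the unit vectors and $[k:l]:=[k,l]\cap\mathbb Z$. Transposition of complex vectors is without conjugation. The Lie bracket is $[Y,Z]:=DZ\,Y-DY\,Z$. The constant~$C$ may change from line to line.

\section{Koopman-based surrogates from noisy data}\label{sec:edmd}

\noindent
On a closed cube $\Omega\subset\R^n$ centered at the origin, we consider
\begin{equation}\label{eq:sys}
\dot x=g_0(x)+\sum_{i=1}^m u_ig_i(x).
\end{equation}
Let $\cG$ be the class of all $g=(g_0,\dots,g_m)$ with $g_i\in C^\infty(\Omega,\R^n)$ and $g_0(0)=0$. Let $\cG_0$ be the subclass with $g_0\equiv0$. The class represents what is known about the plant in advance. A \emph{neighborhood} of~$g$ is a subset of the class that contains a $C^k$-ball of the class around~$g$ for some~$k$.

The data are those of~\cite{BGSW}, with added noise. They consist of i.i.d.\ uniformly distributed points $x_1,\dots,x_d\in\Omega$ and the velocities
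\begin{equation}\label{eq:data}
y_j^0=g_0(x_j)+\zeta_j^0,\qquad y_j^i=g_0(x_j)+g_i(x_j)+\zeta_j^i,\quad i\in[1:m],
\end{equation}
where the $\zeta_j^i$ are independent $\mathcal N(0,\sigma^2I)$ vectors and $\sigma>0$.

Let $\Psi$ be the vector of monomials of degree at most $\nu\geq1$ in each variable, and let the matrix $P$ satisfy $P\Psi(x)=x$. EDMD estimates the Koopman generators for the inputs $0,e_1,\dots,e_m$ by
\[
L^i\in\operatorname{argmin}_L\sum_{j=1}^d|L\Psi(x_j)-D\Psi(x_j)y_j^i|^2,\qquad i\in[0:m].
\]
As in~\cite{Klus20}, we project back to the state space and obtain the vector fields $\bar g_i:=PL^i\Psi$. The surrogate is the system~\eqref{eq:sys} given by
\[
\hat g_0:=\bar g_0-\bar g_0(0),\qquad \hat g_i:=\bar g_i-\bar g_0,\quad i\in[1:m].
\]
In the class $\cG_0$, we set $\hat g_0:=0$ instead. The following standard estimate is the only property of the surrogate that we use.

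\begin{lemma}\label{lem:edmd}
Let $s\in\mathbb N$, $s':=2s+n+1$ and $M,\eps>0$. For every sufficiently large~$\nu$, there is $c>0$ with the following property. If $\|g\|_{C^{s'}}\leq M$, $\delta\in(0,1)$ and $d\geq c\log(2/\delta)$, then $\|\hat g-g\|_{C^s}\leq\eps$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
The regression decouples row by row, and $PD\Psi=I$. Hence, $\bar g_i$ is the least-squares polynomial fit to noisy values of $\phi=g_0$ or $\phi=g_0+g_i$. Let $\Pi_\nu$ be the $L^2$-projection onto the span of~$\Psi$. On this span, the Markov and Nikolskii inequalities give $\|\cdot\|_{C^s}\leq C\nu^{2s+n}\|\cdot\|_{L^2}$. Jackson's theorem gives $\|\phi-\Pi_\nu\phi\|_{L^2}\leq CM\nu^{-s'}$. Summing $\Pi_{2^{k+1}\nu}\phi-\Pi_{2^k\nu}\phi$ over $k\geq0$, we obtain $\|\phi-\Pi_\nu\phi\|_{C^s}\leq CM/\nu$.

Now fix $\nu$. The coefficients of the fit solve a linear system whose entries are empirical means of finitely many uniformly sub-Gaussian variables. The expected system has an invertible matrix that is independent of~$g$, and its solution is $\Pi_\nu\phi$. Hoeffding's inequality and a union bound finish the proof.
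\end{proof}

\section{Proportional error bound beyond the linearization and problem formulation}\label{sec:problem}

\noindent
Fix a sampling period $T>0$ and compact constraint sets $\bX\subset\Omega$ and $\bU\subset\R^m$ with the origin in their interiors. For $u\in L^\infty([0,T],\bU)$, let $x_g(t;\hat x,u)$ be the solution of~\eqref{eq:sys} starting at~$\hat x$. The sampled-data system is
\[
x^+=f_g(x,u):=x_g(T;x,u).
\]
We treat two settings in parallel. Each consists of a class of plants, a set $\cU$ of inputs, a penalty~$\rho$ and a smoothness index~$s$.

\medskip\noindent\textbf{Setting (G).} The class is $\cG$, $\cU=L^\infty([0,T],\bU)$ and $s=2$. Let $u^{[k]}$ be the $k$-fold primitive of $u$ with zero initial values. With $v:=u^{[1]}$ and $S(t):=\int_0^tvu^\top$, we set
\begin{equation}\label{eq:rhoG}
\rho(u):=\|u\|_\infty^5+\sum_{k=1}^3|u^{[k]}(T)|+|S(T)|+\int_0^T\big(|u^{[3]}|+|S|\big)\dt.
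\end{equation}

\noindent\textbf{Setting (D$_r$)}, $r\in\mathbb N$. The class is $\cG_0$ and $s=r+1$. The set $\cU$ consists of the $\bU$-valued inputs that are constant on each of $p$ equal subintervals of $[0,T]$, where $p=p(m,r)$ is fixed in~\eqref{eq:FS} below. For a word $I=(i_1,\dots,i_k)$ over $[1:m]$, we write $|I|=k$ and
\[
S_I(u):=\int_{0<t_1<\dots<t_k<T}u_{i_1}(t_1)\cdots u_{i_k}(t_k)\,\mathrm dt_1\cdots\mathrm dt_k.
\]
We define $\rho\geq0$ by
\begin{equation}\label{eq:rhoD}
\rho(u)^2:=\|u\|_{L^2}^{2r}+\sum_{1\leq|I|\leq r}S_I(u)^2,
\end{equation}
which is a polynomial in the $p$ input values.

\medskip
In both settings, $\rho(u)\to0$ implies $\|u\|_\infty\to0$. The stage cost is
\begin{equation}\label{eq:stage}
\ell_g(x,u):=\frac{|x|^2+\rho(u)^2}{\beta_g(x,u)},
\end{equation}
where the margin
\[
\beta_g(x,u):=\min\Big\{1,\min_{t\in[0,T]}\operatorname{dist}\big(x_g(t;x,u),\R^n\setminus\bX\big)\Big\}
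\]
enforces the state constraint. We set $\ell_g:=\infty$ if the solution does not stay in $\operatorname{int}\bX$. For $N\in\mathbb N\cup\{\infty\}$ and a sequence $\bu=(u_k)$ in~$\cU$, let
\[
J_N^g(\hat x,\bu):=\sum_{k=0}^{N-1}\ell_g(x_k,u_k),\qquad V_N^g(\hat x):=\inf_{\bu}J^g_N(\hat x,\bu),
\]
where $x_0=\hat x$ and $x_{k+1}=f_g(x_k,u_k)$. Note that $V_N^g(\hat x)\geq|\hat x|^2$ and that $V_N^g$ is nondecreasing in~$N$.

\begin{algorithm}[MPC with surrogate $\hat g$, horizon $N$ and tolerance $\eps>0$]\label{alg:mpc}
At every sampling instant:
\begin{enumerate}
\item[(1)] Read the current state $\hat x$ of the plant.
\item[(2)] Find $\bu\in\cU^N$ with $J_N^{\hat g}(\hat x,\bu)\leq(1+\eps)V_N^{\hat g}(\hat x)$.
\item[(3)] Use the input $\mu(\hat x):=u_0$ during the next sampling period.
\end{enumerate}
\end{algorithm}

\noindent Step~(2) always has a solution, and any choice is permitted.

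\subsection{Proportional error bound in terms of iterated integrals}

\noindent
We start with one representation of the solution for each setting. In Setting~(G), write
\begin{gather*}
A:=Dg_0(0),\qquad b_i:=g_i(0),\qquad G_i:=Dg_i(0),\\
B:=(b_1,\dots,b_m),\qquad G(a):=\sum\nolimits_{i=1}^ma_iG_i\quad(a\in\R^m).
\end{gather*}
Then \eqref{eq:sys} reads $\dot x=Ax+Bu+G(u)x+R(x,u)$ with $R=O(|x|^2)$. We use an iterated form of Goh's transformation~\cite{Goh66}. Let
\begin{align*}
Q&:=\sum\nolimits_{i,j}S_{ij}G_jb_i+G(v)ABu^{[2]},\\
\pi&:=Bv+ABu^{[2]}+A^2Bu^{[3]}+Q.
\end{align*}
Since $\dot Q=G(u)(Bv+ABu^{[2]})+G(v)ABv$, the function $z:=x-\pi$ satisfies $z(0)=\hat x$ and
\begin{equation}\label{eq:z}
\begin{aligned}
\dot z&=(A+G(u))z+F+R(x,u),\\
F&:=(A+G(u))(A^2Bu^{[3]}+Q)-G(v)ABv.
\end{aligned}
\end{equation}

In Setting~(D$_r$), let $\mathcal L_i\phi:=D\phi\,g_i$ be the Koopman generator of $g_i$, and let $g_I:=\mathcal L_{i_1}\cdots\mathcal L_{i_k}\mathrm{id}$. Applying the fundamental theorem of calculus $r+1$ times yields the Chen--Fliess expansion
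\begin{equation}\label{eq:CF}
\begin{aligned}
f_g(\hat x,u)={}&\hat x+\sum_{1\leq|I|\leq r}S_I(u)g_I(\hat x)\\
&+\sum_{|I|=r+1}\int_{0<t_1<\dots<t_{r+1}<T}g_I(x_g(t_1;\hat x,u))\prod_{k=1}^{r+1}u_{i_k}(t_k)\,\mathrm dt_k.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:error}
In either setting, for every $M>0$ there is $C$ such that
\begin{equation}\label{eq:error}
|f_g(\hat x,u)-f_{\tilde g}(\hat x,u)|\leq C\|g-\tilde g\|_{C^s}\big(|\hat x|+\rho(u)\big)
\end{equation}
for all $g,\tilde g$ in the class with $C^s$-norm at most $M$, and all $\hat x\in\Omega$ and $u\in\cU$ for which both solutions stay in~$\Omega$.
\end{proposition}
\begin{proof}
Let $\eps:=\|g-\tilde g\|_{C^s}$ and $E:=|\hat x|+\rho(u)$. Quantities belonging to $\tilde g$ carry a tilde.

Consider Setting~(G). We have $x(t)=\hat x+Bv(t)+\int_0^tH(x,u)$, where $H$ is Lipschitz in~$x$, $|H(x,u)|\leq C|x|$ and $|H(x,u)-\tilde H(x,u)|\leq C\eps|x|$. Gronwall's inequality gives
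\begin{equation}\label{eq:apriori}
\begin{aligned}
|x(t)|+|\tilde x(t)|&\leq C\big(|\hat x|+|v(t)|+\|v\|_{L^1}\big),\\
|x(t)-\tilde x(t)|&\leq C\eps\big(|\hat x|+|v(t)|+\|v\|_{L^1}\big).
\end{aligned}
\end{equation}
Since $\operatorname{tr}S=\frac12|v|^2$, we have $\|v\|_{L^2}^2+\|u^{[2]}\|_{L^2}^2\leq C\rho(u)$. Taylor's formula shows
\[
|R(x,u)-\tilde R(\tilde x,u)|\leq C\eps|x|^2+C(|x|+|\tilde x|)|x-\tilde x|.
\]
As $\hat x$ is bounded, it follows that
\[
\|\tilde R(\tilde x,u)\|_{L^1}\leq CE,\qquad\|R(x,u)-\tilde R(\tilde x,u)\|_{L^1}\leq C\eps E.
\]
Each term of $F$ is at most $C(|u^{[3]}|+|S|+|v|^2+|u^{[2]}|^2)$, with a coefficient that is polynomial in $A,B,G_i$. Thus, $\|\tilde F\|_{L^1}\leq CE$ and $\|F-\tilde F\|_{L^1}\leq C\eps E$. Gronwall's inequality applied to~\eqref{eq:z} first gives $\|\tilde z\|_\infty\leq CE$ and then $\|z-\tilde z\|_\infty\leq C\eps E$. Finally, the terminal terms in~\eqref{eq:rhoG} ensure $|\pi(T)-\tilde\pi(T)|\leq C\eps\rho(u)$.

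In Setting~(D$_r$), we subtract the two expansions~\eqref{eq:CF}. For $|I|\leq r+1$, the maps $g_I$ are uniformly Lipschitz and $\|g_I-\tilde g_I\|_\infty\leq C\eps$. Moreover, $\|x-\tilde x\|_\infty\leq C\eps$. The difference is therefore at most $C\eps(\sum_{1\leq|I|\leq r}|S_I(u)|+\|u\|_\infty^{r+1})\leq C\eps\rho(u)$.
\end{proof}

\subsection{Problem statement}

\noindent
The next two definitions refer neither to MPC nor to the penalty~$\rho$. A \emph{feedback} is any map $\mu:\bX\to L^\infty([0,T],\bU)$.

\begin{definition}[Stabilization]\label{def:stab}
A feedback $\mu$ \emph{stabilizes} $g$ if $\mu(0)=0$, $\|\mu(x)\|_\infty\to0$ as $x\to0$, and there are $C\geq1$ and $\omega\in(0,1)$ such that the solutions of $x_{k+1}=f_g(x_k,\mu(x_k))$ satisfy $|x_k|\leq C\omega^k|x_0|$ for all $k$ and all sufficiently small~$x_0$.
\end{definition}

\begin{definition}[Stabilizability from data]\label{def:learn}
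A system $g$ is \emph{stabilizable from data} in $\cG$ (or in $\cG_0$) if there are a neighborhood $\mathcal N$ of $g$ in this class, a sample size $d$ and a map from data sets to feedbacks with the following property. For every plant $\tilde g\in\mathcal N$, the feedback computed from the data~\eqref{eq:data} of $\tilde g$ stabilizes $\tilde g$ on an event of probability at least~$3/4$.
\end{definition}

This asks little of the learner. It may know~$g$, the neighborhood may be arbitrarily small, and the constants in Definition~\ref{def:stab} may depend on the plant and on the data. Our goal is to characterize this property and to show that Algorithm~\ref{alg:mpc} succeeds whenever it holds.

For $a\in\R^m$ and $g_a:=\sum_{i=1}^ma_ig_i$, we define the quadratic map
\[
q(a):=[g_a,[g_a,g_0]](0)=D^2g_0(0)(Ba,Ba)+AG(a)Ba-2G(a)ABa.
\]

\begin{definition}[Second-order Hautus test]\label{def:H}
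A vector $w\in\mathbb C^n\setminus\{0\}$ is an \emph{obstruction} for $g\in\cG$ if
\begin{enumerate}
\item[(a)] $w^\top A=\lambda w^\top$ with $\re\lambda\geq0$, and $w^\top B=0$;
\item[(b)] $w^\top[g_i,g_j](0)=0$ for all $i,j\in[1:m]$;
\item[(c)] either $w^\top q\equiv0$, or $w$ is real and $w^\top q(a)\geq0$ for all $a\in\R^m$.
\end{enumerate}
The system satisfies \emph{Condition~(H)} if it has no obstruction.
\end{definition}

Item~(a) alone is the classical Hautus obstruction to stabilizability of $(A,B)$. Items~(b) and~(c) correspond to the Goh and generalized Legendre conditions of singular optimal control~\cite{Goh66}.

A system $g\in\cG_0$ satisfies the \emph{rank condition of order $r$} if the brackets of $g_1,\dots,g_m$ of length at most $r$ span $\R^n$ at the origin.

\section{Exponential stability of surrogate-based MPC and its converse}\label{sec:main}

\noindent
In a given setting, we call $g$ \emph{cost controllable} if there are $\gamma\geq1$ and $r_0>0$ with
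\begin{equation}\label{eq:cc}
V_\infty^g(x)\leq\gamma|x|^2\qquad\text{for }|x|\leq r_0.
\end{equation}
Let $\mathcal D_g$ be the set of states that some sequence in $\cU$ drives asymptotically to the origin while the solution stays in $\operatorname{int}\bX$. We first show that \eqref{eq:cc} and \eqref{eq:error} imply stability on compact subsets of~$\mathcal D_g$. This step adapts the strategy of \cite{BGSW,Schimperna} and the Lyapunov arguments of \cite{Grimm05,BGW14}.

\begin{lemma}\label{lem:compare}
Let $g$, $N\in\mathbb N$, $\Lambda>0$ and $\vartheta>1$ be given. There is $\eps>0$ such that all $g',g''$ in the class within $C^s$-distance $\eps$ of $g$ satisfy
\[
J_N^{g'}(\hat x,\bu)\leq2\Lambda\quad\Longrightarrow\quad J_N^{g''}(\hat x,\bu)\leq\vartheta J_N^{g'}(\hat x,\bu).
\]
\end{lemma}
\begin{proof}
Let $\eps\leq1$ and $J:=J_N^{g'}(\hat x,\bu)\leq2\Lambda$. Denote the states and margins by $x_k',\beta_k'$ and $x_k'',\beta_k''$. There is $c_0>0$, independent of $g'$, such that $|x_k'|^2+\rho(u_k)^2\leq c_0$ keeps the solution in a fixed compact subset of $\operatorname{int}\bX$ during the $k$-th period. If this inequality fails, then $\beta_k'\geq c_0/(2\Lambda)$. Hence, $\beta_k'\geq\underline\beta>0$ uniformly.

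By Gronwall's inequality, the two solutions differ by at most $C\eps$ on $[0,NT]$ as long as they stay in~$\Omega$. For small~$\eps$, both therefore stay in $\operatorname{int}\bX$, and $\beta_k''\geq(1-C\eps)\beta_k'$. Likewise, the solution of $g''$ started at $x_k'$ with input $u_k$ stays in~$\bX$. Proposition~\ref{prop:error} now gives
\[
|x_{k+1}''-x_{k+1}'|\leq C|x_k''-x_k'|+C\eps\big(|x_k'|+\rho(u_k)\big),
\]
so that $|x_k''-x_k'|\leq C\eps\sqrt J$ for $k\leq N$. Inserting both estimates into~\eqref{eq:stage} yields $J_N^{g''}(\hat x,\bu)\leq(1+C\eps)J$.
\end{proof}

\begin{proposition}\label{prop:mpc}
Let $g$ be cost controllable, $K\subset\mathcal D_g$ compact and $\alpha\in(0,1)$. There is $\Gamma>1$ such that the following holds for every sufficiently large $N$ and all $\eps\in(0,\eps_0(N)]$. If the plant $\tilde g$ and the surrogate $\hat g$ belong to the class and lie within $C^s$-distance $\eps$ of~$g$, then Algorithm~\ref{alg:mpc} stabilizes~$\tilde g$. For $x_0\in K$, the closed loop stays in $\bX$ for all $t\geq0$, and
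\begin{equation}\label{eq:result}
|x_k|^2\leq\Gamma\Big(1-\frac\alpha\Gamma\Big)^k|x_0|^2,\qquad\sum_{k=0}^\infty\ell_{\tilde g}(x_k,\mu(x_k))\leq\frac1\alpha V_\infty^{\tilde g}(x_0).
\end{equation}
\end{proposition}
\begin{proof}
Every point of $K$ is steered into $\{|x|<r_0\}$ in finitely many steps at finite cost, and the same inputs work for nearby points. By compactness and~\eqref{eq:cc}, $V_\infty^g$ is bounded on~$K$. Choose
\begin{gather*}
\Lambda:=2\max\{\sup\nolimits_KV_\infty^g,\gamma r_0^2\},\qquad\Gamma:=\Lambda/r_0^2,\\
\eta:=\frac{1-\alpha}{2\Gamma},\qquad N\geq1+\frac{4\Gamma^2}{1-\alpha}.
\end{gather*}
Take $\eps_0\leq\vartheta-1$ from Lemma~\ref{lem:compare} with $\vartheta^3=1+\eta\leq2$, and write $V:=V_N^{\tilde g}$. The lemma shows $V\leq\Lambda$ on~$K$, and $V(x)\leq2\gamma|x|^2\leq\Lambda$ for $|x|\leq r_0$. Consequently,
\begin{equation}\label{eq:Vbound}
|x|^2\leq V(x)\leq\Gamma|x|^2\qquad\text{whenever }V(x)\leq\Lambda.
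\end{equation}
Let $V(x)\leq\Lambda$, and let $\bu$ be chosen in Step~(2). Using the lemma twice, we get
\[
J_N^{\hat g}(x,\bu)\leq\vartheta V_N^{\hat g}(x)\leq\vartheta^2V(x)\leq2\Lambda,\qquad J_N^{\tilde g}(x,\bu)\leq(1+\eta)V(x).
\]
Let $y_k$ and $\ell_k$ be the states and stage costs of $\tilde g$ under~$\bu$. Some $k\in[1:N-1]$ satisfies $|y_k|^2\leq\ell_k\leq2V(x)/(N-1)\leq r_0^2$. With~\eqref{eq:Vbound} and $V(x)\leq\Gamma\ell_0$, this yields
\begin{align*}
V(y_1)\leq\sum_{j=1}^{k-1}\ell_j+V(y_k)&\leq V(x)-\ell_0+\Big(\eta+\frac{2\Gamma}{N-1}\Big)V(x)\\
&\leq V(x)-\alpha\ell_0.
\end{align*}
Thus, $\{V\leq\Lambda\}$ is invariant under the closed loop, all stage costs are finite, and $V(y_1)\leq(1-\alpha/\Gamma)V(x)$. Iteration and summation give~\eqref{eq:result}. Finally, $\rho(\mu(x))^2\leq2\Gamma|x|^2$ shows that $\mu(0)=0$ and that $\|\mu(x)\|_\infty\to0$ as $x\to0$.
\end{proof}

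Next, we verify cost controllability. The task is to move the state by~$|x|$ with an input that satisfies $\rho(u)=O(|x|)$. The first step of the proof is a classical duality argument for linear systems with inputs in a cone, cf.~\cite{Brammer,Smirnov}.

\begin{proposition}\label{prop:cc}
Condition~(H) implies cost controllability in Setting~(G). The rank condition of order $r$ implies cost controllability in Setting~(D$_r$).
\end{proposition}
\begin{proof}
It suffices to find $k_0$ and $C$ such that every small $\hat x$ admits inputs with
\begin{equation}\label{eq:half}
|x_{k_0}|\leq\tfrac12|\hat x|,\qquad|x_k|+\rho(u_k)\leq C|\hat x|\quad\text{for }k<k_0.
\end{equation}
The solution then stays close to the origin, so the margins are bounded below. Repeating the construction bounds the cost by a geometric series, which gives~\eqref{eq:cc}. Steps 1--3 treat Setting~(G), and Step~4 treats Setting~(D$_r$).

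\emph{Step 1: a linear problem.} Call the vectors $\pm b_i$, $[g_i,g_j](0)$ and $q(a)$ \emph{basic}, where $i,j\in[1:m]$ and $a\in\R^m$. Let $E_-$ be the stable subspace of~$A$, and let $\cC$ be the convex cone generated by $E_-$ and all $e^{-tA}c$ with $t\geq0$ and $c$ basic. We claim that $\cC=\R^n$.

Otherwise, the dual cone $\cC^*=\{w:w^\top y\geq0\ \forall\,y\in\cC\}$ is nontrivial. It is invariant under $e^{-tA^\top}$ for $t\geq0$. It lies in $E_-^\perp$, on which all eigenvalues of $A^\top$ have nonnegative real part. Suppose that the subspace $\cC^*\cap(-\cC^*)$ is nontrivial. It is $A^\top$-invariant, so its complexification contains an eigenvector. This eigenvector annihilates all basic vectors and is an obstruction. If the subspace is trivial, then $\cC^*$ has a compact convex base. For $\tau>|A|$, the matrix $(\tau I+A^\top)^{-1}=\int_0^\infty e^{-\tau t}e^{-tA^\top}\dt$ maps $\cC^*\setminus\{0\}$ into itself. By Brouwer's theorem, it has an eigenvector in $\cC^*$, which is a real obstruction. This proves the claim.

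Representing $\pm e_1,\dots,\pm e_n$ as elements of $\cC$, we obtain a fixed finite list of times $t_l\geq0$ and basic vectors $c_l$ with the following property. For every unit vector~$\xi$, there are $\alpha_l\in[0,C]$ with $\xi+\sum_l\alpha_le^{-t_lA}c_l\in E_-$. Hence, there is $k_0>\max_lt_l/T$, independent of~$\xi$, such that
\begin{equation}\label{eq:impulses}
\Big|e^{k_0TA}\xi+\sum\nolimits_l\alpha_le^{(k_0T-t_l)A}c_l\Big|\leq\tfrac14.
\end{equation}

\emph{Step 2: three pulses.} Fix $\phi\in C_c^\infty((0,1))\setminus\{0\}$ with $\int\phi=0$. Let $h\to0$, let $\alpha\geq0$ be bounded, and let $x(0)=O(h^5)$. We consider three inputs on $[0,h]$.

(1) For $u=\pm\alpha h^4e_i$, we have $x(h)=x(0)\pm\alpha h^5b_i+O(h^6)$.

(2) Let $u(t)=\sqrt\alpha\,h^{3/2}(\phi''''e_i+\phi'''e_j)(t/h)$ with $i\neq j$. Then $u^{[k]}=O(h^{k+3/2})$ and $u^{[k]}(h)=0$ for $k\leq3$, and $S=O(h^5)$. The only nonzero entries of $S(h)$ are $S_{ij}(h)=-S_{ji}(h)=\alpha h^5\|\phi'''\|_{L^2}^2$. In~\eqref{eq:z}, we have $F=O(h^{9/2})$, and $R=O(h^5)$ by~\eqref{eq:apriori}. Thus,
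\[
x(h)=z(h)+\pi(h)=x(0)+\alpha h^5\|\phi'''\|_{L^2}^2[g_i,g_j](0)+O(h^{11/2}).
\]

(3) Let $u(t)=\sqrt\alpha\,h\,\phi'''(t/h)a$. Then $u^{[k]}=O(h^{k+1})$ for $k\leq3$, $S=\frac12vv^\top$ and $\pi(h)=0$. From \eqref{eq:apriori} and~\eqref{eq:z}, we get $z=O(h^5)$ and hence $x=Bv+O(h^3)$. It follows that
\[
Q=\tfrac12G(v)Bv+O(h^5),\qquad R=\tfrac12D^2g_0(0)(Bv,Bv)+O(h^5).
\]
Therefore, $\dot z=A^3Bu^{[3]}+\frac12q(v)+O(h^5)$. The first term integrates to zero, so
\[
x(h)=x(0)+\tfrac12\alpha h^5\|\phi''\|_{L^2}^2\,q(a)+O(h^6).
\]
After rescaling $\alpha$, every basic vector $c$ thus has a pulse of length $h$ that displaces the state by $\alpha h^5c+o(h^5)$.

\emph{Step 3: concatenation.} Write $\hat x=h^5\xi$ with $|\xi|=1$. At time $t_l$, apply the pulse for $\alpha_lc_l$. Pulses with equal $t_l$ are applied consecutively, and $u=0$ at all other times. For small~$h$, the pulses are disjoint, and each lies within one sampling period. Between pulses, $\dot x=Ax+O(h^{10})$. So $x_k=O(h^5)$ for $k\leq k_0$, and \eqref{eq:impulses} gives $|x_{k_0}|\leq\frac14h^5+o(h^5)$, uniformly in~$\xi$.

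It remains to bound $\rho$ on each period. Clearly, $\|u\|_\infty=O(h)$. Pulses of type~(1) contribute $O(h^5)$ to all primitives at all times, and hence also to~$S$. The first three primitives of any other pulse vanish outside its own interval of length~$h$, on which $u^{[3]}=O(h^4)$. A pulse of type~(2) contributes $O(h^5)$ to~$S$. A pulse of type~(3) contributes $O(h^4)$ to $S$ on its own interval and nothing afterwards. Hence, $\rho(u_k)=O(h^5)$, and \eqref{eq:half} holds.

\emph{Step 4: driftless systems.} Consider the free associative algebra in $Z_1,\dots,Z_m$, truncated above degree~$r$. In a stratified group, every element is a product of a bounded number of exponentials of first-layer elements, whose homogeneous norms are at most a constant times its own \cite[Lemma~1.40]{FS82}. For the free nilpotent group, this provides $p=p(m,r)$ and $C$ such that every Lie polynomial $\xi$ with $|\xi|\leq1$ satisfies
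\begin{equation}\label{eq:FS}
\exp\xi=\exp(a_1\cdot Z)\cdots\exp(a_p\cdot Z),\qquad a_k\in\R^m,\quad|a_k|\leq C|\xi|^{1/r}.
\end{equation}
Let $\xi(g)$ be the vector field obtained by substituting $g_i$ for~$Z_i$. By the rank condition, there is $\xi$, linear in~$\hat x$, with $\xi(g)(0)=-\hat x$. For small~$\hat x$, the input $u$ with the values $pa_k/T$ lies in~$\cU$. By Chen's identity, the product in~\eqref{eq:FS} equals $1+\sum_{1\leq|I|\leq r}S_I(u)Z_I$. Thus,
\[
\sum\nolimits_{1\leq|I|\leq r}S_I(u)Z_I=\xi+O(|\hat x|^2),
\]
and $\rho(u)=O(|\hat x|)$. The substitution $Z_i\mapsto\mathcal L_i$ maps commutators to Lie brackets. So \eqref{eq:CF} gives
\[
f_g(\hat x,u)=\hat x+\xi(g)(\hat x)+O(|\hat x|^{1+1/r})=O(|\hat x|^{1+1/r}),
\]
which proves~\eqref{eq:half} with $k_0=1$.
\end{proof}

We turn to necessity. The idea is that robustness restricts the inputs. A feedback that tolerates errors in $(A,B)$ can use inputs that are large relative to the state only if they oscillate rapidly. If it also tolerates a quadratic error in the drift, then $\|v\|_{L^2}^2=O(|x|)$. Such inputs act on the state only through the basic vectors.

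\begin{proposition}\label{prop:converse}
For every $g\in\cG$, there are systems $g^l,\tilde g^l\in\cG$, $l\in\mathbb N$, that converge to $g$ in every $C^k$-norm and have the following property. Suppose that a feedback $\mu$ stabilizes $g$ and, for infinitely many~$l$, both $g^l$ and $\tilde g^l$. Then $g$ satisfies Condition~(H). If, in addition, $\mu$ takes values in a finite-dimensional subspace of $L^\infty$, then $(A,B)$ is stabilizable.
\end{proposition}
\begin{proof}
Let $k:=1+nm$, and identify $\theta\in\R^k$ with $(\tau,\Theta)\in\R\times\R^{n\times m}$. Set
\[
A_\theta:=A+\tau I,\qquad B_\theta:=B+\Theta,\qquad\theta^l:=(e^{-l},e^{-l^2},\dots,e^{-l^k}).
\]
A real-analytic function $\Phi\not\equiv0$ on $\R^k$ vanishes at only finitely many~$\theta^l$. Indeed, near zero, $\Phi(\theta)=\theta_k^j(\Phi_1(\theta_1,\dots,\theta_{k-1})+O(\theta_k))$ for some $j$ and some analytic $\Phi_1\not\equiv0$. Induction on $k$ then gives $|\Phi(\theta^l)|\geq\exp(-Cl^k)$ for large~$l$.

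For $(\tau,\Theta)=\theta^l$, let $g^l$ have the drift $g_0+\tau x$ and the input fields $g_i+\Theta e_i$. Let $\tilde g^l$ arise from $g^l$ by adding $e^{-l}|x|^2e_1$ to the drift. Let $\mu$ be as in the statement, and call $l$ \emph{good} if $\mu$ stabilizes $g^l$ and~$\tilde g^l$.

Take any sequence $0\neq\hat x_j\to0$. Let $v_j$ be the primitive of $\mu(\hat x_j)$, and let $\kappa_j:=\|v_j\|_{L^2}+|v_j(T)|$. Landau symbols refer to $j\to\infty$ for a fixed system. For each of the systems $g$ (with $\theta=0$), $g^l$ and $\tilde g^l$, the input and the solution from $\hat x_j$ tend to zero uniformly. Thus, $\dot x=A_\theta x+B_\theta u+o(1)|x|$. By Gronwall's inequality, uniformly in~$t$,
\begin{equation}\label{eq:lin}
x(t)-B_\theta v_j(t)=\int_0^te^{(t-t')A_\theta}A_\theta B_\theta v_j(t')\,\mathrm dt'+O(|\hat x_j|)+o(\kappa_j).
\end{equation}
After passing to a subsequence, either $\kappa_j=O(|\hat x_j|)$ or $|\hat x_j|=o(\kappa_j)$. Steps~1 and~2 concern the second case.

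\emph{Step 1: the inputs oscillate.} Along a subsequence, $v_j/\kappa_j\rightharpoonup\bar v$ in $L^2$ and $v_j(T)/\kappa_j\to\bar a$. For good~$l$, stability of $g^l$ gives $x(T)=O(|\hat x_j|)=o(\kappa_j)$. By~\eqref{eq:lin},
\[
B_\theta\bar a+\int_0^Te^{(T-t)A_\theta}A_\theta B_\theta\bar v(t)\dt=0
\]
for $\theta=\theta^l$. By analyticity, this holds for all~$\theta$. Choose $B_\theta=\xi e_i^\top$ with arbitrary $\xi\in\R^n$, and multiply by a left eigenvector of $A$ with eigenvalue~$\lambda_0$. We obtain
\[
\bar a_i+\zeta\int_0^Te^{(T-t)\zeta}\bar v_i(t)\dt=0
\]
for all $\zeta\in\lambda_0+\R$, and hence for all $\zeta\in\mathbb C$. Setting $\zeta=0$ gives $\bar a=0$, and uniqueness of the Laplace transform gives $\bar v=0$. The integral operator in~\eqref{eq:lin} is compact from $L^2$ to $C([0,T])$. For each of our systems, we conclude that
\begin{equation}\label{eq:osc}
\|x-B_\theta v_j\|_\infty=o(\kappa_j),\qquad|v_j(T)|=o(\kappa_j),\qquad\|v_j\|_{L^2}/\kappa_j\to1.
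\end{equation}

\emph{Step 2: $\kappa_j^2=O(|\hat x_j|)$.} Otherwise, $|\hat x_j|=o(\kappa_j^2)$ along a subsequence. We may assume that $\kappa_j^{-2}v_jv_j^\top\dt$ converges weakly-$*$ to a matrix-valued measure $\mathfrak m$ on $[0,T]$. By~\eqref{eq:osc}, its trace has mass one. Let $l$ be good, $\theta=\theta^l$, and let $x,\tilde x$ be the solutions of $g^l,\tilde g^l$. Their difference $\Delta=\tilde x-x$ satisfies $\Delta(0)=0$ and $\dot\Delta=(A_\theta+o(1))\Delta+e^{-l}|\tilde x|^2e_1$. With~\eqref{eq:osc}, this gives
\[
\Delta(T)=e^{-l}\int_0^Te^{(T-t)A_\theta}e_1|B_\theta v_j|^2\dt+o(\kappa_j^2).
\]
Both systems are stabilized, so $\Delta(T)=O(|\hat x_j|)=o(\kappa_j^2)$. Hence,
\[
\int_{[0,T]}e^{(T-t)\tau}\,e^{(T-t)A}e_1\operatorname{tr}\big(B_\theta\,\mathfrak m(\mathrm dt)B_\theta^\top\big)=0.
\]
Again, this extends to all~$\theta$. Since $e^{(T-t)A}e_1$ never vanishes, uniqueness of the Laplace transform shows $\operatorname{tr}(B_\theta\mathfrak mB_\theta^\top)=0$ for every matrix~$B_\theta$. The choice $B_\theta=e_1e_i^\top$ yields $\mathfrak m_{ii}=0$ for all~$i$, a contradiction.

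\emph{Step 3: motion along an obstruction.} Suppose that $w$ is an obstruction for~$g$. By Definition~\ref{def:H}(b), the form $w^\top G(a)Ba'$ is symmetric in $a,a'$. Along a solution of~$g$, set
\[
\varphi:=w^\top\big(x-G(v)x+\tfrac12G(v)Bv\big).
\]
On differentiating, the terms $w^\top G(u)x$ and $w^\top G(v)Bu$ cancel. What remains is
\begin{equation}\label{eq:phi}
\dot\varphi=\lambda\varphi+\Xi(x,v)+O\big((|x|+|u|)(|x|^2+|v|^2)\big)
\end{equation}
with the quadratic form
\[
\Xi(x,v):=w^\top\big(\tfrac12D^2g_0(0)(x,x)-G(v)Ax+\lambda G(v)x-\tfrac\lambda2G(v)Bv\big).
\]
Note that $\Xi(Bv,v)=\frac12w^\top q(v)$. We claim that integration of~\eqref{eq:phi} gives
\begin{equation}\label{eq:key}
w^\top f_g(\hat x_j,\mu(\hat x_j))=e^{\lambda T}w^\top\hat x_j+\frac12\int_0^Te^{\lambda(T-t)}w^\top q(v_j)\dt+o(|\hat x_j|).
\end{equation}
There are three errors: $\varphi(T)-w^\top x(T)$, the integral of $\Xi(x,v_j)-\Xi(Bv_j,v_j)$, and the integral of the remainder in~\eqref{eq:phi}. If $\kappa_j=O(|\hat x_j|)$, all three are $O(|\hat x_j|^2)$ by~\eqref{eq:lin}. In the second case, they are $o(\kappa_j^2)$ by~\eqref{eq:osc}, and thus $o(|\hat x_j|)$ by Step~2. So every sequence has a subsequence satisfying~\eqref{eq:key}, which means that the expansion holds as $\hat x\to0$.

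Choose $\xi\in\R^n$ with $w^\top\xi\neq0$, taking $\xi=w$ if $w$ is real. Start the closed loop of $g$ at $x_0=\eta\xi$ with $\eta\searrow0$. By Definition~\ref{def:H}(c), the integral in~\eqref{eq:key} vanishes, or else $w$ and $\lambda$ are real and the integral is nonnegative. For every fixed $i\in\mathbb N$, iterating~\eqref{eq:key} gives $|w^\top x_i|\geq\eta|w^\top\xi|-o(\eta)$. For large~$i$, this contradicts $|x_i|\leq C\omega^i\eta|\xi|$. Hence, Condition~(H) holds.

\emph{Step 4: finite-dimensional inputs.} Here, weak convergence of $v_j/\kappa_j$ implies strong convergence, so $\bar v=0$ contradicts~\eqref{eq:osc}. Thus, only the case $\kappa_j=O(|\hat x_j|)$ occurs. If $(A,B)$ is not stabilizable, some $w\neq0$ satisfies Definition~\ref{def:H}(a). Then $w^\top\dot x=\lambda w^\top x+o(1)|x|$, and $\|x\|_{L^1}=O(|\hat x_j|)$ by~\eqref{eq:lin}. This yields~\eqref{eq:key} without the integral, and the same contradiction follows.
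\end{proof}

For driftless systems, necessity follows from a formal version of Nagano's theorem on integral manifolds.

\begin{proposition}\label{prop:larc}
If $g\in\cG_0$ violates the rank condition of every order, then every neighborhood of $g$ in $\cG_0$ contains a system that no feedback stabilizes.
\end{proposition}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra generated by $g_1,\dots,g_m$. The subalgebra $\mathfrak g_0$ of fields vanishing at the origin has codimension $k<n$. Let $Y_1,\dots,Y_k$ span a complement. Choose local coordinates $(y,z)\in\R^k\times\R^{n-k}$ in which $e^{y_kY_k}\circ\dots\circ e^{y_1Y_1}(0)=(y,0)$. Regard vector fields as differential operators, and write $Y^\alpha=Y_1^{\alpha_1}\cdots Y_k^{\alpha_k}$. Then $(Y^\alpha\phi)(0)=\partial_y^\alpha\phi(0)$ for smooth~$\phi$. In particular, $(Y^\alpha z)(0)=0$.

By the Poincar\'e--Birkhoff--Witt theorem, every product of elements of $\mathfrak g$ is a linear combination of the $Y^\alpha$ and of products whose leftmost factor lies in~$\mathfrak g_0$. Hence, $(Y^\alpha g_iz)(0)=0$ for all~$\alpha$. In other words, the $z$-component $c_i(y)$ of $g_i(y,0)$ vanishes to infinite order at $y=0$.

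Let $\chi$ be a smooth cutoff equal to one near the origin, and subtract $\chi((y,z)/\eta)c_i(y)$ from the $z$-component of~$g_i$. This perturbation tends to zero with all derivatives as $\eta\to0$. Near the origin, the perturbed system satisfies $|\dot z|\leq C|u||z|$. Under a stabilizing feedback, the closed-loop input is bounded by any given $\delta>0$ if the initial state is small enough. Then $|z(t)|\geq e^{-C\delta t}|z(0)|$, which contradicts Definition~\ref{def:stab} once $e^{-C\delta T}>\omega$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[Stabilizability from finite data]\label{thm:main}
For $g\in\cG$ (respectively, $g\in\cG_0$), the following statements are equivalent.
\begin{enumerate}
\item[(i)] The system $g$ is stabilizable from data in $\cG$ (respectively, in $\cG_0$).
\item[(ii)] It satisfies Condition~(H) (respectively, the rank condition of some order).
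\item[(iii)] It is cost controllable in Setting~(G) (respectively, in some Setting~(D$_r$)).
\item[(iv)] One feedback stabilizes all systems in a neighborhood of $g$ in the class.
\end{enumerate}
If they hold, EDMD-based MPC succeeds in Setting~(G) (respectively, in Setting~(D$_r$) for every $r$ for which the rank condition holds). More precisely, let $K\subset\mathcal D_g$ be compact and $\alpha\in(0,1)$. Choose, in this order, $N$ large, $\eps$ small and $\nu$ large. Then there are $c>0$ and a neighborhood $\mathcal N$ of $g$ such that, for all $\tilde g\in\mathcal N$, $\delta\in(0,1)$ and $d\geq c\log(2/\delta)$, the following holds with probability at least $1-\delta$. Algorithm~\ref{alg:mpc} with the surrogate learned from $d$ samples of $\tilde g$ stabilizes~$\tilde g$, and for all $x_0\in K$ the closed loop satisfies the constraints and~\eqref{eq:result}.
\end{theorem}
\begin{proof}
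Proposition~\ref{prop:cc} shows (ii)$\Rightarrow$(iii). Proposition~\ref{prop:mpc} with $\hat g=g$ shows (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) is immediate. In $\cG_0$, (i)$\Rightarrow$(ii) follows from Proposition~\ref{prop:larc}.

In $\cG$, we use indistinguishability, as is customary in statistical lower bounds (see~\cite{Tsiamis} for linear stabilization). Assume~(i), and take $g^l,\tilde g^l$ from Proposition~\ref{prop:converse}. They lie in the neighborhood of Definition~\ref{def:learn} for large~$l$. Let $E$, $E_l$ and $\tilde E_l$ be the events of success for $g$, $g^l$ and $\tilde g^l$, regarded as sets of data. Since $d$ is fixed and the noise is Gaussian, the laws of the data under $g^l$ and $\tilde g^l$ converge in total variation to the law $\mathbb P$ under~$g$. Hence,
\[
\liminf_{l\to\infty}\mathbb P(E\cap E_l\cap\tilde E_l)\geq\tfrac14.
\]
By Fatou's lemma, some data set lies in $E\cap E_l\cap\tilde E_l$ for infinitely many~$l$. Proposition~\ref{prop:converse}, applied to the corresponding feedback, gives Condition~(H).

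For the last assertion, take $N$ and $\eps$ from Proposition~\ref{prop:mpc}. Let $\mathcal N$ be the $C^{s'}$-ball of radius $\eps/2$ around~$g$, and apply Lemma~\ref{lem:edmd} to $\tilde g$ with accuracy $\eps/2$. With probability at least $1-\delta$, both $\tilde g$ and $\hat g$ lie within $C^s$-distance $\eps$ of~$g$, and Proposition~\ref{prop:mpc} applies.
\end{proof}

Between sampling instants, the MPC closed loop near the origin is bounded by $C|x_k|^{1/5}$ in Setting~(G) and by $C|x_k|^{1/r}$ in Setting~(D$_r$). It therefore also converges exponentially in continuous time. The necessity proof applies to any experiment whose law depends continuously on the plant in total variation.

We record two consequences. The first shows that Setting~(G) cannot be replaced by zero-order hold on a fixed grid. The second relates Condition~(H) to small-time local controllability (STLC). By STLC we mean that, for every $\tau>0$, the states reachable from the origin within time $\tau$ with $\|u\|_\infty\leq\tau$ form a neighborhood of the origin. The proof of the second part is a quadratic obstruction argument in the style of \cite{Sussmann,BM18}.

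\begin{corollary}\label{cor}
Let $g\in\cG$.
\begin{enumerate}
\item[(a)] If $g$ is stabilizable from data in $\cG$ by feedbacks that each take values in a finite-dimensional space, then $(A,B)$ is stabilizable.
\item[(b)] If $\operatorname{rank}B=m$ and all systems in a neighborhood of $g$ in $\cG$ are STLC, then Condition~(H) holds, so that EDMD-based MPC succeeds.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), repeat the proof of (i)$\Rightarrow$(ii) with the last assertion of Proposition~\ref{prop:converse}.

For (b), suppose that $w$ is an obstruction. Multiplying a purely imaginary $w$ by the imaginary unit, we may assume that $\re w^\top\xi=1$ for some $\xi\in\R^n$. Add $\eta|x|^2\xi$ with small $\eta>0$ to the drift. The new system still satisfies~\eqref{eq:phi}, and $\re w^\top q(a)\geq2\eta|Ba|^2\geq c|a|^2$ for some $c>0$. Consider a solution on $[0,t]$ with $x(0)=0$, $t\leq\tau$ and $\|u\|_\infty\leq\tau$. Gronwall's inequality gives $\|x-Bv\|_\infty\leq C\sqrt\tau\|v\|_{L^2}$. For small~$\tau$, \eqref{eq:phi} therefore yields $\re\varphi(t)\geq\frac c4\|v\|_{L^2}^2$. Since $B$ is injective,
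\[
|\varphi(t)-w^\top x(t)|\leq C\big(|x(t)|^2+\tau\|v\|_{L^2}^2\big).
\]
For small~$\tau$, all reachable states thus satisfy $\re w^\top x\geq-C|x|^2$, which rules out STLC.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent
We evaluate the conditions analytically for four standard systems. None of them has a stabilizable linearization.

The \emph{kinematic unicycle} is given by
\[
\dot x=(u_1\cos x_3,\ u_1\sin x_3,\ u_2)^\top.
\]
The vectors $b_1=e_1$, $b_2=e_3$ and $[g_1,g_2](0)=-e_2$ span~$\R^3$. The system is therefore stabilizable from data in $\cG_0$ and also in~$\cG$. In Setting~(D$_2$), the numerator of the stage cost is
\[
|x|^2+|v(T)|^2+|S(T)|^2+\|u\|_{L^2}^4.
\]
In contrast to the costs with mixed exponents in \cite{Rosen24,Kren26}, this expression does not single out the lateral direction.

After a preliminary feedback and a scaling, the angular velocity of a \emph{rigid body} with torques about two principal axes of unequal inertia obeys
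\[
\dot x=(u_1,\ u_2,\ x_1x_2)^\top.
\]
Only multiples of $e_3$ satisfy Definition~\ref{def:H}(a), and $e_3^\top q(a)=2a_1a_2$ takes both signs. Condition~(H) holds, although the input fields commute.

The \emph{chained system}
\[
\dot x=(u_1,\ u_2,\ x_2u_1,\ x_3u_1)^\top
\]
models a kinematic car and satisfies the rank condition of order three. However, $A=0$, $q=0$ and $[g_1,g_2](0)=-e_3$, so $e_4$ is an obstruction. The system is stabilizable from data in $\cG_0$, but not in~$\cG$. Thus, no finite amount of data can replace the knowledge that the drift vanishes.

Finally, the \emph{unicycle with acceleration inputs} is
\[
\dot x=(x_4\cos x_3,\ x_4\sin x_3,\ x_5,\ u_1,\ u_2)^\top.
\]
It is controllable, and MPC with the exact model stabilizes it asymptotically~\cite{Kren26}. The input fields are constant, and the drift is linear in $(x_4,x_5)$. Hence, $q=0$, and $e_2$ is an obstruction. Without structural knowledge beyond $g_0(0)=0$, this system is not stabilizable from data in the sense of Definition~\ref{def:learn}.

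\section{Conclusions}\label{sec:conclusions}

\noindent
Exponential stabilizability from finitely many noisy samples is decided by a second-order Hautus test, or by the rank condition if the plant is known to be driftless. In both cases, EDMD-based MPC with a penalty on iterated integrals of the input covers every system that any learner can handle. The necessity statement concerns the memoryless sampled-data feedbacks of Definition~\ref{def:stab}. It does not exclude weaker forms of stability, inputs that stay large near the equilibrium, or controllers that keep learning in closed loop. We have not addressed the size of the constants or the numerical solution of the nonconvex problem in Step~(2).

\begin{thebibliography}{99}

\bibitem{BM18} K.~Beauchard and F.~Marbach. Quadratic obstructions to small-time local controllability for scalar-input differential systems. arXiv:1705.07991, 2017.

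\bibitem{BR95} M.~K. Bennani and P.~Rouchon. Robust stabilization of flat and chained systems. In {\em European Control Conference}, pages 2642--2646, 1995.

\bibitem{BGW14} A.~Boccia, L.~Gr\"une, and K.~Worthmann. Stability and feasibility of state constrained MPC without stabilizing terminal constraints. {\em Systems Control Lett.}, 72:14--21, 2014.

\bibitem{BGSW} L.~Bold, L.~Gr\"une, M.~Schaller, and K.~Worthmann. Data-driven MPC with stability guarantees using extended dynamic mode decomposition. arXiv:2308.00296, 2023.

\bibitem{Brammer} R.~F. Brammer. Controllability in linear autonomous systems with positive controllers. {\em SIAM J. Control}, 10:339--353, 1972.

\bibitem{CGW20} J.-M. Coron, L.~Gr\"une, and K.~Worthmann. Model predictive control, cost controllability, and homogeneity. {\em SIAM J. Control Optim.}, 58:2979--2996, 2020.

\bibitem{FS82} G.~B. Folland and E.~M. Stein. {\em Hardy Spaces on Homogeneous Groups}. Princeton University Press, 1982.

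\bibitem{Goh66} B.~S. Goh. Necessary conditions for singular extremals involving multiple control variables. {\em SIAM J. Control}, 4:716--731, 1966.

\bibitem{Grimm05} G.~Grimm, M.~J. Messina, S.~E. Tuna, and A.~R. Teel. Model predictive control: for want of a local control Lyapunov function, all is not lost. {\em IEEE Trans. Automat. Control}, 50:546--558, 2005.

\bibitem{GP17} L.~Gr\"une and J.~Pannek. {\em Nonlinear Model Predictive Control}. Springer, 2017.

\bibitem{HS26} Y.~Higuchi and K.~Sato. Contraction-based model predictive control using bilinear Koopman realizations with proportional error bounds. arXiv:2609.34844, 2026.

\bibitem{Klus20} S.~Klus, F.~N\"uske, S.~Peitz, J.-H. Niemann, C.~Clementi, and C.~Sch\"utte. Data-driven approximation of the Koopman generator: Model reduction, system identification, and control. {\em Physica D}, 406:132416, 2020.

\bibitem{Kren26} E.~F.~P. Krendelsberger, J.~Krauspenhaar, L.~Bold, M.~Rosenfelder, P.~Eberhard, H.~Ebel, and K.~Worthmann. Model predictive control: Systematic design tailored to nonholonomic systems. arXiv:2610.29728, 2026.

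\bibitem{KR25} S.~J. Kuntz and J.~B. Rawlings. Beyond inherent robustness: strong stability of MPC despite plant-model mismatch. {\em IEEE Trans. Automat. Control}, 2025.

\bibitem{Mold26} R.~H. Moldenhauer, K.~Worthmann, R.~Postoyan, D.~Ne\v{s}i\'c, and M.~Granzotto. Discounted MPC and infinite-horizon optimal control under plant-model mismatch: Stability and suboptimality. arXiv:2604.08521, 2026.

\bibitem{MS99} P.~Morin and C.~Samson. Exponential stabilization of nonlinear driftless systems with robustness to unmodeled dynamics. {\em ESAIM Control Optim. Calc. Var.}, 4:1--35, 1999.

\bibitem{MW17} M.~A. M\"uller and K.~Worthmann. Quadratic costs do not always work in MPC. {\em Automatica}, 82:269--277, 2017.

\bibitem{Ohnishi} M.~Ohnishi et al. Signatures meet dynamic programming: Generalizing Bellman equations for trajectory following. arXiv:2312.05547, 2023.

\bibitem{Rosen24} M.~Rosenfelder, L.~Bold, H.~Eschmann, P.~Eberhard, K.~Worthmann, and H.~Ebel. Data-driven predictive control of nonholonomic robots based on a bilinear Koopman realization: Data does not replace geometry. arXiv:2411.07192, 2024.

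\bibitem{SZ24} A.~Scampicchio and M.~N. Zeilinger. On the role of the signature transform in nonlinear systems and data-driven control. arXiv:2409.05685, 2024.

\bibitem{Schimperna} I.~Schimperna, K.~Worthmann, M.~Schaller, L.~Bold, and L.~Magni. Data-driven model predictive control: Asymptotic stability despite approximation errors exemplified in the Koopman framework. {\em Automatica}, 2026. arXiv:2505.05951.

\bibitem{Smirnov} G.~V. Smirnov. {\em Introduction to the Theory of Differential Inclusions}. American Mathematical Society, 2002.

\bibitem{Overview} R.~Str\"asser, K.~Worthmann, I.~Mezi\'c, J.~Berberich, M.~Schaller, and F.~Allg\"ower. An overview of Koopman-based control: From error bounds to closed-loop guarantees. arXiv:2509.02839, 2025.

\bibitem{Sussmann} H.~J. Sussmann. Lie brackets and local controllability: a sufficient condition for scalar-input systems. {\em SIAM J. Control Optim.}, 21:686--713, 1983.

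\bibitem{Tsiamis} A.~Tsiamis, I.~Ziemann, M.~Morari, N.~Matni, and G.~J. Pappas. Learning to control linear systems can be hard. arXiv:2205.14035, 2022.

\bibitem{WKR15} M.~O. Williams, I.~G. Kevrekidis, and C.~W. Rowley. A data-driven approximation of the Koopman operator: Extending dynamic mode decomposition. {\em J. Nonlinear Sci.}, 25:1307--1346, 2015.

\end{thebibliography}
\end{document}
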